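\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[a4paper,margin=18mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{theorem}{Theorem}

\title[Concentration of the ambiguity function on balls]{An elementary proof of the sharp concentration bound for the ambiguity function on balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short, self-contained proof of Nicola's theorem that the time-frequency shifts of the Gaussian, and only they, have the most concentrated ambiguity function on a centered ball. The Laguerre polynomial inequality behind the original proof is replaced by the Pythagorean theorem.
\end{abstract}
\maketitle

\section{Statement and proof of the theorem}
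For $f,g\in L^2(\R^d)$ and $z=(x,\omega)\in\R^{2d}$, the short-time Fourier transform and the cross-Wigner distribution, normalized as in \cite{G}, are
\[
 V_gf(z)=\int_{\R^d}f(t)\overline{g(t-x)}e^{-2\pi i\omega\cdot t}\dd t,
 \qquad
 W(f,g)(z)=\int_{\R^d}f(x+\tfrac t2)\overline{g(x-\tfrac t2)}e^{-2\pi i\omega\cdot t}\dd t.
\]
We put $W(f)=W(f,f)$, $B_R=\{z\in\R^{2d}:|z|<R\}$ and $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$. The Hermite functions $h_\alpha=h_{\alpha_1}\otimes\dots\otimes h_{\alpha_d}$ are the orthonormal basis of $L^2(\R^d)$ generated by
\[
 e_a(t):=\varphi(t)\,e^{2\sqrt\pi\,a\cdot t-|a|^2/2}
 =\sum_\alpha\frac{a^\alpha}{\sqrt{\alpha!}}\,h_\alpha(t),\qquad a\in\R^d;
\]
see \cite[\S1.7]{Fo}. In one variable, $h_n$ is $e^{-\pi t^2}$ times a real polynomial with the degree and parity of $n$.

Nicola \cite{N} proved the theorem below, answering a question of Gr\"ochenig and Neuhauser. He used quantum convolution to view a dilate of $|V_ff|^2$ as the Wigner distribution of a density operator, and then applied the theorem of Lieb and Ostrover \cite{LO} on Wigner integrals over balls. That theorem is deduced from Flandrin's bound for discs \cite{Fl}, which is where the difficulty lies. The usual proof of this bound rests on Feldheim's inequality $\sum_{k\le n}(-1)^kL_k(t)\ge0$, $t\ge0$, for Laguerre polynomials; see \cite{Fe}, \cite[Theorem~12]{AG} and \cite[\S2]{AJN}.

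None of these results is assumed here. The new step is point~(b) below: the integral of $W(h_n)$ outside a disc is a squared $L^2$ norm, and orthogonality alone bounds it from below. The reduction to that step follows \cite{LO,N}, with direct proofs. Formula \eqref{diag} and the slicing of the ball into discs are taken from \cite{LO}, the use of generating functions in~(a) is classical, and (c) is Nicola's identity written in coordinates.

\begin{theorem}[Nicola]
If $R>0$ and $f\in L^2(\R^d)$ has norm $1$, then
\[
 \int_{B_R}|V_ff(z)|^2\dd z\le\int_{B_R}e^{-\pi|z|^2}\dd z.
\]
The two sides are equal exactly when $f(t)=e^{i\theta}e^{2\pi it\cdot\omega_0}\varphi(t-x_0)$ with $\theta\in\R$ and $x_0,\omega_0\in\R^d$.
\end{theorem}

\begin{proof}
Set $r=R/\sqrt2$. We first establish three facts. The Cauchy--Schwarz bound $|W(\psi,\chi)|\le2^d\|\psi\|_2\|\chi\|_2$ will justify expanding $W$ term by term and exchanging sums or integrals with the integral over $B_r$.

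\medskip\noindent
(a) \emph{There are real numbers $\lambda_0,\lambda_1,\dots$ such that}
\begin{equation}\label{diag}
 \int_{B_r}W(\psi)(z)\dd z=\sum_\alpha\lambda_{|\alpha|}\,|\langle\psi,h_\alpha\rangle|^2,
 \qquad\psi\in L^2(\R^d).
\end{equation}
For $a,b\in\R^d$, evaluating a Gaussian integral gives
\begin{equation}\label{gen}
 W(e_a,e_b)(z)=2^de^{-2\pi|z|^2}\,e^{-a\cdot b}\,e^{2\sqrt\pi\,\zeta\cdot z},
 \qquad\zeta=\bigl(a+b,\,i(b-a)\bigr)\in\C^{2d},
\end{equation}
where the dot product is bilinear. By rotation invariance, $\int_{B_r}e^{-2\pi|z|^2}(\zeta\cdot z)^k\dd z$ is zero for odd $k$ and a constant multiple of $(\zeta\cdot\zeta)^{k/2}$ for even $k$. (These are polynomial identities, so they pass from real to complex $\zeta$.) Since $\zeta\cdot\zeta=4\,a\cdot b$, the integral of \eqref{gen} over $B_r$ is a power series in $a\cdot b$, say
\[
 \int_{B_r}W(e_a,e_b)(z)\dd z=\sum_{n\ge0}\lambda_n\frac{(a\cdot b)^n}{n!}
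 =\sum_\alpha\lambda_{|\alpha|}\frac{a^\alpha b^\alpha}{\alpha!}.
\]
Comparing coefficients, we get $\int_{B_r}W(h_\alpha,h_\beta)\dd z=\lambda_{|\alpha|}\delta_{\alpha\beta}$, which is \eqref{diag}. The $\lambda_n$ are real because $W(h_\alpha)$ is real, and $a=b=0$ gives $\lambda_0=\int_{B_R}e^{-\pi|z|^2}\dd z$.

\medskip\noindent
(b) \emph{If $n>0$ is even, then $\lambda_n<\lambda_0$.}

\smallskip\noindent
We start in dimension one, where $\zeta\cdot z=a(x-i\omega)+b(x+i\omega)$. The coefficient of $a^nb^n$ in \eqref{gen} shows that $W(h_n)(z)=w(|z|^2)$, with $w(\tau)$ a polynomial times $e^{-2\pi\tau}$. By Fourier inversion,
\[
 \int_\R w(x^2+\omega^2)\dd\omega=h_n(x)^2,\qquad x\in\R,
\]
and in particular $W(h_n)$ has integral $1$. For $s>0$ we use polar coordinates twice, and then the last identity with $\sqrt{s^2+x^2}$ in place of $x$:
\begin{equation}\label{tail}
 \int_{|z|>s}W(h_n)(z)\dd z
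 =\pi\int_{s^2}^\infty w(\tau)\dd\tau
 =\iint_{\R^2}w(s^2+x^2+\omega^2)\dd\omega\dd x
 =\int_\R h_n\bigl(\sqrt{s^2+x^2}\,\bigr)^2\dd x.
\end{equation}
As $n$ is even, $h_n(x)=p(x^2)e^{-\pi x^2}$ for a polynomial $p$ of degree $n/2$. Hence
\[
 h_n\bigl(\sqrt{s^2+x^2}\,\bigr)=e^{-\pi s^2}\bigl(h_n(x)+q(x)\bigr),
 \qquad q(x)=\bigl[p(s^2+x^2)-p(x^2)\bigr]e^{-\pi x^2}.
\]
The polynomial in square brackets has degree exactly $n-2$. So $q$ is a nonzero combination of $h_0,\dots,h_{n-2}$, and is therefore orthogonal to $h_n$. By the Pythagorean theorem,
\begin{equation}\label{disc}
 \int_{|z|<s}W(h_n)(z)\dd z=1-e^{-2\pi s^2}\bigl(1+\|q\|_2^2\bigr)
 <1-e^{-2\pi s^2}=\int_{|z|<s}W(h_0)(z)\dd z.
\end{equation}
This proves (b) for $d=1$. For $d>1$, write $z_1=(x_1,\omega_1)$ and let $z'$ collect the other coordinates. Taking $\psi=h_n\otimes h_0\otimes\dots\otimes h_0$ in \eqref{diag}, we obtain from \eqref{disc}
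\[
 \lambda_n=\int_{|z'|<r}2^{d-1}e^{-2\pi|z'|^2}
 \biggl(\int_{|z_1|^2<r^2-|z'|^2}W(h_n)(z_1)\dd z_1\biggr)\dd z'<\lambda_0.
\]

\medskip\noindent
(c) \emph{The even functions $\psi_u(t)=f\bigl(\frac{u+t}{\sqrt2}\bigr)f\bigl(\frac{u-t}{\sqrt2}\bigr)$, $u\in\R^d$, satisfy}
\[
 \int_{\R^d}\|\psi_u\|_2^2\dd u=1,
 \qquad
 \int_{\R^d}W(\psi_u)(z)\dd u=2^d\,|V_ff(\sqrt2\,z)|^2.
\]
The first identity holds because $(u,t)\mapsto\psi_u(t)$ is $f\otimes f$ composed with an orthogonal map. In the second, insert the definition of $W$ and substitute $y=(u+x+t/2)/\sqrt2$ and $y'=(u+x-t/2)/\sqrt2$. The left side becomes the absolutely convergent integral
\[
 2^d\iint_{\R^{2d}}f(y)\overline{f(y-\sqrt2\,x)}\;\overline{f(y')}f(y'-\sqrt2\,x)\,
 e^{-2\pi i\sqrt2\,\omega\cdot(y-y')}\dd y\dd y',
\]
which factors into the right side.

\medskip
Since $\psi_u$ is even, $\langle\psi_u,h_\alpha\rangle=0$ whenever $|\alpha|$ is odd. Applying (c), (a) and (b) in this order, we conclude that
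\[
 \int_{B_R}|V_ff(z)|^2\dd z
 =\int_{\R^d}\int_{B_r}W(\psi_u)(z)\dd z\dd u
 =\int_{\R^d}\sum_{|\alpha|\text{ even}}\lambda_{|\alpha|}\,|\langle\psi_u,h_\alpha\rangle|^2\dd u
 \le\lambda_0.
\]
This is the stated bound. It is attained if and only if $\psi_u$ is a multiple of $\varphi$ for almost every $u$.

Suppose this is the case, and let $A_j=\partial/\partial t_j+2\pi t_j$ for $1\le j\le d$. Since $A_j\varphi=0$, the operator $A_j$ annihilates $\psi_u(t)$, viewed as a distribution in $(u,t)$. In the variables $(u\pm t)/\sqrt2$ this reads
\[
 (A_jf)\otimes f=f\otimes(A_jf).
\]
Pairing the second factor with a test function $\chi$ such that $\int f\chi=1$, we find $A_jf=\gamma_jf$ for some $\gamma_j\in\C$. Thus $e^{\pi|t|^2-\gamma\cdot t}f(t)$ has zero gradient, that is, $f(t)=Ce^{-\pi|t|^2+\gamma\cdot t}$. Writing $\gamma=2\pi(x_0+i\omega_0)$, we see that the normalized functions of this form are those in the statement. For each of them $\psi_u(t)=C^2e^{-\pi|u|^2+\sqrt2\,\gamma\cdot u}e^{-\pi|t|^2}$ is a multiple of $\varphi$, so equality does hold.
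\end{proof}

\textit{Remark.} Odd indices were not needed, but they yield to the same argument. If $h_n(x)=xp(x^2)e^{-\pi x^2}$, the last integral in \eqref{tail} strictly exceeds $e^{-2\pi s^2}\|xp(s^2+x^2)e^{-\pi x^2}\|_2^2$, and the function inside the norm is again $h_n$ plus Hermite functions of lower order. Hence $\lambda_n<\lambda_0$ for every $n>0$. Together with \eqref{diag}, this reproves the theorems of Flandrin and of Lieb and Ostrover.

\end{document}
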